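\documentclass[a4paper]{article}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\fld}{\Bbbk}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\tG}{\widetilde{\mathcal G}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Cech}{\check C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\res}{res}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\title{Anomalies in the finite-dimensional Batalin-Vilkovisky formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
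\maketitle

\begin{abstract}
Lifting a solution of the classical master equation to a solution of the quantum master equation is subject to an infinite sequence of obstructions, one for each loop order. We determine how many of them are needed in finite dimensions. On an odd symplectic space of dimension $n|n$ with $n\ge 3$, a formal classical master action which can be lifted through $n-2$ loops can be lifted to all orders. This bound is optimal: for each such $n$, we give a polynomial action with one abelian gauge symmetry whose first anomaly is at exactly $n-2$ loops. In particular, a unimodular odd cyclic $L_\infty$ algebra need not have a quantum lift, and the smallest dimension in which this happens is $4|4$.
\end{abstract}

\section{Introduction}

In the Batalin-Vilkovisky (BV) formalism \cite{BV}, a classical gauge theory is an even function $S$ on an odd symplectic space which satisfies $\{S,S\}=0$. To quantize it, one looks for a series $W=S+\hbar S_1+\hbar^2S_2+\dots$ solving the \emph{quantum master equation}
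\[ \hbar\Delta W+\tfrac12\{W,W\}=0. \]
Each power of $\hbar$ brings a new obstruction, called an anomaly. For large classes of gauge theories, the Adler-Bardeen theorem \cite{AB} and its extensions (see e.g.\ \cite{Anselmi}) say that only the one-loop anomaly matters.

In finite dimensions no regularization is needed, and the question becomes algebraic. The action $S$ is an odd cyclic $L_\infty$ algebra, and $W$ is its lift to a quantum $L_\infty$ algebra. Braun and Lazarev \cite{BL} developed the obstruction theory for this problem. They identified the one-loop condition with unimodularity in the sense of Gran\aa ker \cite{Granaker}, and proved that it is sufficient for odd doubles. They also pointed out that the existence of a lift is hard to decide in general, because of the remaining obstructions. This leaves two questions: which loop orders can carry the first anomaly, and whether one can stop after finitely many of them.

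In this paper we answer both. For a space of dimension $n|n$, we show in Theorem \ref{thm:main} that \emph{a lift through $\max(n-2,1)$ loops implies a lift to all orders}. Here $S$ is an arbitrary formal solution of the classical master equation, and nothing is assumed about its critical locus or its gauge algebra. In Theorem \ref{thm:sharp}, we show that the bound is attained for every $n\ge3$. Thus the finite-dimensional analogue of the Adler-Bardeen theorem holds exactly for $n\le 3$, and every loop order occurs as the order of a first anomaly. We do not know of an earlier bound valid for all $S$, or of an earlier unimodular odd cyclic $L_\infty$ algebra shown to have no quantum lift.

The proof starts by exponentiating, which makes the equation linear. Conjugating by the exponential of the nilpotent part of $S$, we then obtain the twisted de Rham differential of an ordinary power series, at the price of negative powers of $\hbar$. On a resolution of singularities, approximate cocycles of this differential can be corrected, and we bring the correction back using a trace map. Passing from a \v Cech cochain to a form costs powers of $\hbar$, and so does undoing the conjugation. The main point is that these two losses do not add up if the conjugation is undone first.

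For $S$ independent of the odd variables, related questions were studied in singularity theory by Dimca \cite{Dimca} and by Barlet and Saito \cite{BS}. We discuss this and other earlier work in Remark \ref{rem:literature}.

\subsection{Notations and conventions}
We work over a field $\fld$ of characteristic zero, with $\mathbb Z/2$-graded spaces. For $n\ge1$, we put
\[ R=\fld[[x_1,\dots,x_n]],\qquad \cF=R[\theta_1,\dots,\theta_n], \]
where the $x_i$ are even and the $\theta_i$ are odd. The maximal ideals of $R$ and $\cF$ are denoted by $\fm$ and $\fn$, and $(\theta)$ is the ideal generated by the $\theta_i$. Odd derivatives act from the left. Total complexes are formed with the Koszul sign rule, so that their partial differentials anticommute.

\section{The quantum master equation and differential forms}

\subsection{Loop expansion}
The BV operator on $\cF$, and the bracket with an even function $A$, are given by
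\[ \Delta=\sum_i\partial_{x_i}\partial_{\theta_i},\qquad
\{A,B\}=\sum_i\left(\partial_{x_i}A\,\partial_{\theta_i}B+\partial_{\theta_i}A\,\partial_{x_i}B\right). \]
They satisfy $\Delta(AB)=(\Delta A)B+A\Delta B+\{A,B\}$. Since constants do not enter the master equations, we always take actions without a constant term.

\begin{definition}
A \textbf{classical master action} is an even $S\in\fn$ with $\{S,S\}=0$. An \textbf{$\ell$-loop lift} of $S$ is an even $W\in S+\hbar\,\fn[[\hbar]]$ such that
\[ \hbar\Delta W+\tfrac12\{W,W\}\equiv0 \mod \hbar^{\ell+1}. \]
If the left hand side is zero, $W$ is a \textbf{quantum lift}. We say that $S$ has its \textbf{first anomaly at $\ell$ loops} if it has an $(\ell-1)$-loop lift, but no $\ell$-loop lift.
\end{definition}

Note that the last condition concerns all choices of the lower order corrections. Let us fix a classical master action $S$ and define
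\[ D_S=\hbar\Delta+\{S,-\}+\Delta S. \]
For even $A$, the Leibniz rule gives the operator identity
\begin{equation}\label{eq:conj}
e^{-A}D_S\,e^{A}=D_S+\{S,A\}+\hbar\left(\{A,-\}+\Delta A+\tfrac12\{A,A\}\right).
\end{equation}
Its first consequence is the exponential form of the quantum master equation, which goes back to \cite{BV}. See \cite{DJP} for a treatment with formal power series and \cite{DJPP} for its extension to modular operads.

\begin{lemma}\label{lem:exp}
The map $W\mapsto u=e^{(W-S)/\hbar}$ is a bijection between $\ell$-loop lifts of $S$ and even $u\in1+\fn[[\hbar]]$ with $D_Su\equiv0$ modulo $\hbar^\ell$. Quantum lifts correspond to solutions of $D_Su=0$.
\end{lemma}
\begin{proof}
The exponential and the logarithm converge $\fn$-adically. Put $W=S+\hbar A$ and apply \eqref{eq:conj} to $1$. We get $\hbar D_Su=(\hbar\Delta W+\frac12\{W,W\})\,u$, and $u$ is invertible.
\end{proof}

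\subsection{The twisted de Rham complex}
Let $\Omega=\bigoplus_p\Omega^p$ be the exterior algebra over $R$ on $dx_1,\dots,dx_n$, and let $\iota_i$ be the contraction with $\partial_{x_i}$. As usual \cite{Witten}, we identify $\cF$ with $\Omega$ by
\[ g\,\theta_{i_1}\cdots\theta_{i_r}\;\longmapsto\; g\,\iota_{i_1}\cdots\iota_{i_r}(dx_1\wedge\dots\wedge dx_n),\qquad g\in R. \]
Multiplication by $\theta_i$ becomes $\iota_i$, the derivative $\partial_{\theta_i}$ becomes $dx_i\wedge$, and $\Delta$ becomes $d$. Even functions correspond to forms of degrees $n,n-2,\dots$, and the ideal $(\theta)$ corresponds to forms of degree less than $n$.

Write
\[ S=f+\nu,\qquad f\in\fm,\quad \nu\in(\theta)^2, \]
and define the twisted de Rham differential on $\Omega[\hbar^{\pm1}]$ by
\[ \nabla=d+\hbar^{-1}df\wedge. \]

\begin{lemma}\label{lem:conj}
We have $D_S=\hbar\,e^{-\nu/\hbar}\,\nabla\,e^{\nu/\hbar}$; in particular $D_S^2=0$. The operator $D_S$ raises the form degree by at most one, and
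\begin{equation}\label{eq:poles}
e^{\pm\nu/\hbar}\,\Omega^p[\hbar]\subset\bigoplus_{j\ge0}\hbar^{-j}\,\Omega^{p-2j}[\hbar].
\end{equation}
\end{lemma}
\begin{proof}
The exponentials are finite sums, since $\nu$ is nilpotent. We have $D_f=\hbar\nabla$. Apply \eqref{eq:conj} to the action $f$ and to $A=\nu/\hbar$, and use $\{f,\nu\}+\frac12\{\nu,\nu\}=\frac12\{S,S\}=0$. The other claims hold because each term of $\nu$ lowers the form degree by a positive even number.
\end{proof}

\begin{remark}\label{rem:literature}
An obstruction theory for quantum lifts of cyclic $A_\infty$ algebras was given by Hamilton \cite{Hamilton}. The $L_\infty$ version appears in \cite{Braun,BL}, and it gives a lift whenever the odd Chevalley-Eilenberg cohomology vanishes. Pridham \cite{Pridham} quantizes square roots of the dualizing bundle on $(-1)$-shifted symplectic stacks. In our setting this corresponds to the operator $D_S$, which always exists, whereas a quantum lift is an invertible cocycle of $D_S$. Anomalies beyond one loop are known in field theory, where the space of fields is infinite-dimensional; see \cite{Chiral} for a recent example.

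The $\hbar$-torsion in the cohomology of $\hbar\nabla$ is a formal version of the torsion of Brieskorn modules. Bounds on its order which depend on $f$ are due to Dimca \cite{Dimca} for homogeneous polynomials, and to Barlet and Saito \cite[Theorem~1]{BS} for holomorphic germs. In the homogeneous case Dimca conjectured a bound in terms of the number of variables, see \cite{Lairez}. We assume none of these statements, but Section \ref{sec:res} uses two known ideas. The first is the computation of the residue of the Gauss-Manin connection for normal crossings, due to Steenbrink \cite{Steenbrink} and applied to the kernel of $df\wedge$ in \cite[Proposition~2.2]{BS}. The second is that the de Rham complex splits off the de Rham complex of a resolution, see \cite{Hartshorne} and the proof of \cite[Proposition~1.4]{BS}. We give proofs, as we need both for formal power series and with control of the form degree.
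\end{remark}

\section{Twisted forms on a resolution of singularities}\label{sec:res}
In this section, $f\in\fm$ is non-zero.

\subsection{Differential forms on the resolution}
By resolution of singularities for excellent schemes of characteristic zero \cite{Hironaka,Temkin}, there is a map $\pi\colon Y\to\operatorname{Spec}R$, a composition of blow-ups in regular nowhere dense centers, such that the divisor $\sum_ie_iE_i$ of $f$ on $Y$ has simple normal crossing support $E=\sum_iE_i$.

Each closed point of $Y$ lies over $\fm$. Therefore it lies on $E$, its residue field is finite over $\fld$, and its local ring is regular of dimension $n$. We use differentials continuous in the $x_i$. That is, on an open set $\operatorname{Spec}R[t_1,\dots,t_s]/I$, the module $\Omega^1_Y$ is generated by the $dx_i$ and $dt_j$, with relations $dI$. Its fiber at a closed point is the cotangent space and its generic rank is $n$. Hence it is locally free, and a regular system of parameters $y_1,\dots,y_n$ at a closed point gives a local basis $dy_1,\dots,dy_n$. The complexes $\Omega_Y$ and
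\[ \cA=\Omega_Y(\log E) \]
are then defined as for smooth varieties.

Fix a finite affine cover of $Y$. The total \v Cech complex of a complex of sheaves will be denoted by $\Cech(-)$, and the \v Cech differential by $\delta$. All sheaves below are quasi-coherent, so $\Cech$ preserves exact sequences. The complex $B=\Cech(\Omega_Y)$ is a dg module over $\Omega$, and $\pi^*\colon\Omega\to B$ is injective.

\subsection{Lifting cocycles}
The form $\alpha=df/f\in\cA^1$ has residue $e_i\neq0$ along $E_i$. It is therefore non-zero at every closed point, and $\alpha\wedge$ is an exact differential on $\cA(-E)$.

In local coordinates, one sees that $\cA(-E)\subset\Omega_Y$ consists of the forms whose pullback to each $E_i$ vanishes. If $\omega\in\Omega_Y$ satisfies $\alpha\wedge\omega=0$, then taking residues gives $e_i\,\omega|_{E_i}=0$, so $\omega\in\cA(-E)$. This gives the inclusion in the following definition.

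\begin{definition}
Define subsheaves $\cG\subset\tG$ of $\Omega_Y[\hbar^{\pm1}]$ by
\begin{align*}
\cG&=\{\omega\in\Omega_Y[\hbar]\ :\ df\wedge\omega|_{\hbar=0}=0\},\\
\tG&=\hbar\,\Omega_Y[\hbar]\;\oplus\;\bigoplus_{j\ge0}(f/\hbar)^j\,\cA(-E).
\end{align*}
\end{definition}

Both are preserved by $\hbar$ and by $\nabla=d+(f/\hbar)\,\alpha\wedge$. We will use that in form degree zero,
\begin{equation}\label{eq:G0}
\cG^0=\hbar\,\cO_Y[\hbar].
\end{equation}

\begin{lemma}\label{lem:surj}
For integers $a<b<r$, the reduction map
\[ H\big(\Cech(\hbar^a\cG/\hbar^r\cG),\,\delta+\nabla\big)\longrightarrow H\big(\Cech(\hbar^a\cG/\hbar^b\cG),\,\delta+\nabla\big) \]
is surjective.
\end{lemma}
\begin{proof}
We first show that $\tG/\cG$ is acyclic on every affine open set. Let $\sum_{j=0}^s(f/\hbar)^j\omega_j$ represent a cocycle. The coefficient of $\hbar^{-s-1}$ in its differential gives $\alpha\wedge\omega_s=0$. If $s=0$, the element lies in $\cG$. If $s>0$, write $\omega_s=\alpha\wedge\eta$ with $\eta\in\cA(-E)$ and subtract $\nabla((f/\hbar)^{s-1}\eta)$, which lowers $s$. By the five lemma, we can thus replace $\cG$ with $\tG$ in the statement.

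The operator
\[ T=\hbar\partial_\hbar-f/\hbar \]
preserves $\tG$, commutes with $\nabla$, and satisfies $T\hbar=\hbar(T+1)$. We claim that on the cohomology of $\Cech(\tG/\hbar\tG)$, it is annihilated by a polynomial whose roots are rational numbers in $(0,1]$.

The complex $\tG/\hbar\tG$ has the $T$-invariant subcomplex
\begin{equation}\label{eq:sub}
\bigoplus_{j\ge0}(f/\hbar)^j\,\big(\cA(-E)/f\cA(-E)\big).
\end{equation}
The quotient is $\hbar\,(\Omega_Y/\cA(-E))$, on which $T=1$. Now go from the divisor $E$ to $E+\sum e_iE_i$, adding one component at a time. This gives a finite $T$-invariant filtration of \eqref{eq:sub} by subcomplexes, with subquotients
\[ \bigoplus_{j\ge0}(f/\hbar)^j\,\big(\cA(-L)/\cA(-L-E_i)\big), \]
where the multiplicity $\mu$ of $E_i$ in $L$ satisfies $1\le\mu\le e_i$.

Let $y_i$ be a local equation of $E_i$, taken as one of the coordinates, and let $\iota$ be the contraction with $y_i\partial_{y_i}$. On the subquotient, $\iota$ does not depend on the coordinates, because it is the contraction with the residue map $\cA^1|_{E_i}\to\cO_{E_i}$. The Lie derivative $d\iota+\iota d$ acts on the $j$-th summand by the order of vanishing $\mu+je_i$, and $\iota\alpha=e_i$ on $E_i$. Since $T=-j-f/\hbar$ on this summand,
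\[ \nabla\iota+\iota\nabla=\mu+je_i+e_if/\hbar=\mu-e_iT. \]
The homotopy $\iota$ is globally defined, so $T$ acts on the \v Cech cohomology of the subquotient as $\mu/e_i\in(0,1]$. The claim follows from the long exact sequences.

Consequently, on the cohomology of $\Cech(\hbar^a\tG/\hbar^b\tG)$ and of $\Cech(\hbar^b\tG/\hbar^r\tG)$, the operator $T$ is annihilated by polynomials with roots in $(a,b]$ and in $(b,r]$, respectively. These polynomials are coprime. The connecting homomorphism between the two cohomologies commutes with $T$, so it vanishes.
\end{proof}

\begin{corollary}\label{cor:lift}
Let $w\in\Omega^p[\hbar^{\pm1}]$ satisfy $\nabla w\in\hbar^b\,\Omega^{p+1}[\hbar]$. For every $r>b$, there is $y\in\hbar^b\Cech(\cG)$ of total degree $p$ such that
\[ (\delta+\nabla)(\pi^*w-y)\in\hbar^rB[\hbar]. \]
\end{corollary}
\begin{proof}
Write $\nabla w=\hbar^bv$. The coefficient of $\hbar^{-1}$ in $\nabla v=0$ shows that $\pi^*v$ is a section of $\cG$. Choose $a<b$ such that $\pi^*w$ is a section of $\hbar^a\cG$. Then $\pi^*w$ is a cocycle modulo $\hbar^b\cG$, and by Lemma \ref{lem:surj} its class is represented by a cocycle modulo $\hbar^r\cG$. After subtracting a coboundary, this cocycle has the form $\pi^*w-y$.
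\end{proof}

\subsection{The trace map}
The function $\nu$ acts on $\Omega$ by contraction with polyvector fields. These need not lift to $Y$, so $\nu$ does not act on $B$. We will map $B$ to a resolution of $\Omega$ on which it does act.

Let
\[ K=\bigotimes_{i=1}^n\big(R\to R[x_i^{-1}]\big) \]
be the complex of flat $R$-modules, in degrees $0,\dots,n$, which computes the local cohomology $H_\fm$. We denote its differential also by $\delta$. Its only cohomology is in degree $n$, with a basis of Laurent monomials all of whose exponents are negative. Let $\res\colon\Omega\otimes_RK\to\fld$ be the coefficient of $(x_1\cdots x_n)^{-1}dx_1\wedge\dots\wedge dx_n$ in the top bidegree $(n,n)$.

\begin{definition}
Let $J=\operatorname{Hom}_\fld(\Omega\otimes_RK,\fld)$, where $J^{p,q}$ is dual to $\Omega^{n-p}\otimes_RK^{n-q}$. We call $p$ the \textbf{form degree} and $p+q$ the \textbf{total degree}. A form $\omega\in\Omega$ and an operator $X\in\{\partial_{x_i},\iota_i,d,\delta\}$ act on $\psi\in J$ by
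\[ (\omega\psi)(\kappa)=(-1)^{|\omega||\psi|}\psi(\omega\kappa),\qquad (X\psi)(\kappa)=-(-1)^{|X||\psi|}\psi(X\kappa). \]
\end{definition}

The elements of $R$ and the operators $\partial_{x_i}$, $dx_i\wedge$, $\iota_i$ obey the same commutation relations on $J$ as on $\Omega$, and $d=\sum dx_i\wedge\partial_{x_i}$. Hence every differential operator on $\cF\cong\Omega$ acts on each $J^{\bullet,q}$ and graded-commutes with $\delta$. In particular, Lemma \ref{lem:conj} holds on $J$.

We regard $\Omega$ as a subspace of $J$, sending $\omega$ to $\kappa\mapsto\res(\omega\kappa)$. This is compatible with differential operators, since $\res$ vanishes on the images of $\partial_{x_i}$ and $\iota_i$. The residue pairing identifies $R$ with the linear dual of $H^n(K)$, so the sequences
\begin{equation}\label{eq:rows}
0\to\Omega^p\to J^{p,0}\xrightarrow{\ \delta\ }J^{p,1}\to\dots\to J^{p,n}\to0
\end{equation}
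are exact.

\begin{lemma}\label{lem:trace}
There is a map $\tau\colon(B,\delta+d)\to(J,\delta+d)$ of dg modules over $\Omega$ which preserves the total degree, does not decrease the form degree, and satisfies $\tau\pi^*\omega=\omega$ for $\omega\in\Omega$.
\end{lemma}
\begin{proof}
Let $Q=B/\pi^*\Omega$, and let $Q^p$ be its part of form degree $p$, with the differential $\delta$. We need two facts about $Q$.

First, $Q^n$ is acyclic. Indeed, let $\sigma\colon Y''\to Y'$ be one of the blow-ups, with center of codimension $s$ and exceptional divisor $F$. Then $\Omega^n_{Y''}=\sigma^*\Omega^n_{Y'}((s-1)F)$. We have $R\sigma_*\cO=\cO$, and $\cO(jF)|_F=\cO_F(-j)$ has no direct images for $1\le j\le s-1$. So $R\sigma_*\Omega^n_{Y''}=\Omega^n_{Y'}$ by the projection formula.

Second, the finitely generated $R$-module $H^q(Q^p)$ has support of dimension at most $n-1-q$. For $q=0$, this holds because $\pi$ is birational. For $q\ge1$, the module is $H^q(Y,\Omega^p_Y)$, and it is supported at primes $\mathfrak p$ whose fiber has dimension at least $q$. Such a fiber contains a point whose residue field has transcendence degree at least $q$ over that of $\mathfrak p$. This point is not the generic point of $Y$, so $\mathfrak p$ has height at least $q+1$ by the dimension formula.

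Local cohomology of a module vanishes above the dimension of its support. Thus $Q^p\otimes_RK$ has cohomology only in degrees at most $n-1$, and none if $p=n$. The total complex $Q\otimes_RK$ therefore has no cohomology in degree $2n-1$, and
\[ H^{2n}(\Omega\otimes_RK)\longrightarrow H^{2n}(B\otimes_RK) \]
is injective. Every element of degree $2n$ of $\Omega\otimes_RK$ is a cocycle, and $\res$ vanishes on coboundaries. Hence $\res$ extends to a linear functional $\rho$ on $B\otimes_RK$, supported in total degree $2n$, which vanishes on coboundaries. Define
\[ \tau(\beta)(\kappa)=\rho(\beta\kappa),\qquad \beta\in B,\quad\kappa\in\Omega\otimes_RK. \]
This map is $\Omega$-linear, it is a chain map by the Leibniz rule, and $\tau\pi^*\omega=\omega$. If $\beta$ has form degree $p$, then $\beta\kappa=0$ whenever $\kappa$ has form degree greater than $n-p$. So all components of $\tau(\beta)$ have form degree at least $p$.
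\end{proof}

\section{The bound on the loop order}
We return to an arbitrary classical master action $S=f+\nu$.

\subsection{Quantum observables}
We first treat all solutions of $D_Su=0$, invertible or not.

\begin{theorem}\label{thm:obs}
Let $u\in\cF[[\hbar]]$ be even or odd. Put $P=n-2$ in the even case, $P=n-1$ in the odd case, and $c=\max(P,1)$. If $D_Su\equiv0$ modulo $\hbar^\ell$ for some $\ell\ge c$, then there is $u'\in\cF[[\hbar]]$ of the same parity with
\[ D_Su'=0\qquad\text{and}\qquad u'-u\in\hbar^{\ell-c}\,(\theta)[[\hbar]]. \]
\end{theorem}
\begin{proof}
It is enough to find $Z\in\hbar^{\ell-c}\Omega[\hbar]$, with form degrees at most $P$, such that
\begin{equation}\label{eq:goal}
D_S(u-Z)\equiv0\mod\hbar^{\ell+1}.
\end{equation}
Indeed, we can keep only the part of $Z$ with the parity of $u$, and repeat with $\ell+1,\ell+2,\dots$. The corrections converge $\hbar$-adically, and they lie in $(\theta)$ since $P<n$. To find $Z$, we may truncate $u$ and assume that it is polynomial in $\hbar$.

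Write $D_Su=\hbar^\ell v$. The components of $v$ have form degrees $P+1,P-1,\dots$. Put $w=e^{\nu/\hbar}u$, and let $w_p$ be its component of form degree $p$. We have $\nabla w_n=0$, and the other components have degrees $p=P-2j$ with $j\ge0$. By Lemma \ref{lem:conj}, $\nabla w=\hbar^{\ell-1}e^{\nu/\hbar}v$, and \eqref{eq:poles} gives
\begin{equation}\label{eq:wp}
\nabla w_p\in\hbar^{\ell-1-j}\,\Omega^{p+1}[\hbar],\qquad p=P-2j.
\end{equation}

\textbf{The case $f=0$.} Here $\nabla=d$. For $p=P-2j$, let $y_p$ be the sum of the terms of $w_p$ whose exponent of $\hbar$ is at least $\ell-1-j$. Then $d(w_p-y_p)=0$, so $Z=e^{-\nu/\hbar}\sum_py_p$ satisfies $D_S(u-Z)=0$. By \eqref{eq:poles}, the exponents of $\hbar$ in $Z$ are at least
\[ \ell-1-j-\lfloor p/2\rfloor=\ell-1-\lfloor P/2\rfloor\ge\ell-c. \]
From now on, let $f\ne0$.
\medskip

\textbf{Correction on the resolution.} Put $r=\ell+1+2n$. By \eqref{eq:wp} and Corollary \ref{cor:lift}, for each $p=P-2j$ there is $y_p\in\hbar^{\ell-1-j}\Cech(\cG)$ of total degree $p$ with
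\[ (\delta+\nabla)(\pi^*w_p-y_p)\in\hbar^rB[\hbar]. \]
Extend the map $\tau$ of Lemma \ref{lem:trace} linearly in $\hbar^{\pm1}$. It commutes with $\delta+d$ and with $df\wedge$, hence with $\delta+\nabla$. Define
\[ z=e^{-\nu/\hbar}\sum_p\tau y_p\;\in\;J[\hbar^{\pm1}]. \]
Using Lemma \ref{lem:conj} on $J$, we obtain
\begin{equation}\label{eq:z}
(\delta+\hbar^{-1}D_S)(u-z)=e^{-\nu/\hbar}(\delta+\nabla)\Big(w-\sum_p\tau y_p\Big)\in\hbar^{r-n}J[\hbar].
\end{equation}
All components of $z$ have total degree at most $P$.
\medskip

\textbf{Counting powers of $\hbar$.} Let $z^{(q)}$ be the component of $z$ in $J^{\bullet,q}[\hbar^{\pm1}]$. We claim that
\begin{equation}\label{eq:estimate}
z^{(q)}\in\hbar^{\ell-P+q}J[\hbar].
\end{equation}
Since $\nu$ preserves $q$, the cochain $y_p$ contributes to $z^{(q)}$ only through the component of $\tau y_p$ of bidegree $(p-q,q)$, where $q\le p$.

If $q<p$, this component is divisible by $\hbar^{\ell-1-j}$. By \eqref{eq:poles}, the operator $e^{-\nu/\hbar}$ lowers the exponent by at most $\lfloor(p-q)/2\rfloor\le p-q-1$.

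If $q=p$, the component has form degree zero, and $e^{-\nu/\hbar}$ does not change it. Since $\tau$ does not decrease the form degree, it comes from the part of $y_p$ of form degree zero. By \eqref{eq:G0}, it is divisible by $\hbar^{\ell-j}$.

In both cases, the resulting exponent is at least $\ell-j-(p-q)=\ell-P+j+q$. This proves \eqref{eq:estimate}.
\medskip

\textbf{Descent to forms.} Put $Z=\sum_q\hbar^{-q}z^{(q)}$. By \eqref{eq:estimate}, $Z$ lies in $\hbar^{\ell-c}J[\hbar]$, and its total degrees are at most $P$. The component of $(\delta+D_S)(u-Z)$ in $J^{\bullet,q}$ is $\hbar^{1-q}$ times the corresponding component of \eqref{eq:z}. By our choice of $r$,
\begin{equation}\label{eq:Z}
(\delta+D_S)(u-Z)\equiv0\mod\hbar^{\ell+1}.
\end{equation}
We now work modulo $\hbar^{\ell+1}$. Suppose that the largest $q$ with $Z^{(q)}\ne0$ is positive. Then \eqref{eq:Z} gives $\delta Z^{(q)}=0$. By \eqref{eq:rows}, we can write $Z^{(q)}=\delta\eta$, where $\eta\in\hbar^{\ell-c}J^{\bullet,q-1}[\hbar]$ has total degrees at most $P-1$. Replace $Z$ with $Z-(\delta+D_S)\eta$. This lowers $q$ and preserves both \eqref{eq:Z} and the divisibility by $\hbar^{\ell-c}$. It also preserves the bound on the total degree, because $D_S$ raises the form degree by at most one.

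After finitely many steps, $Z=Z^{(0)}$. Then \eqref{eq:Z} says that $\delta Z=0$ and $D_S(u-Z)=0$ modulo $\hbar^{\ell+1}$. By \eqref{eq:rows}, $Z$ is represented by an element of $\hbar^{\ell-c}\Omega[\hbar]$, and we have proved \eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:torsion}
The $\hbar$-torsion of $H(\cF[[\hbar]],D_S)$ is annihilated by $\hbar^{\max(n-1,1)}$.
\end{corollary}
\begin{proof}
Let $\hbar^\ell v=D_Su$, with $u$ even or odd and $\ell\ge c$. Write $u-u'=\hbar^{\ell-c}z$ as in Theorem \ref{thm:obs}. Then $\hbar^cv=D_Sz$.
\end{proof}

\subsection{Quantum master equation}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $S$ be a classical master action in dimension $n|n$, and let $c=\max(n-2,1)$. Then $S$ has a quantum lift if and only if it has a $c$-loop lift. More precisely, for $\ell\ge c$, every $\ell$-loop lift agrees with a quantum lift modulo $\hbar^{\ell-c+1}$.
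\end{theorem}
\begin{proof}
By Lemma \ref{lem:exp}, an $\ell$-loop lift $W$ gives an even $u\in1+\fn[[\hbar]]$ with $D_Su\equiv0$ modulo $\hbar^\ell$. Take $u'$ from Theorem \ref{thm:obs}. Since $(\theta)\subset\fn$, we still have $u'\in1+\fn[[\hbar]]$, also when $\ell=c$. Thus $W'=S+\hbar\log u'$ is a quantum lift, and $W'\equiv W$ modulo $\hbar^{\ell-c+1}$.
\end{proof}

\begin{remark}\label{rem:graded}
Suppose that the coordinates carry ghost degrees in $\mathbb Z$, with $|x_i|+|\theta_i|=-1$, and that $S$ has degree $0$. Then $D_S$ has degree $1$, so the degree $0$ part of a solution $u$ in Lemma \ref{lem:exp} is again a solution. Therefore, if $S$ has an $\ell$-loop lift or a quantum lift, it has one of degree $0$.
\end{remark}

\subsection{Examples}
We will now show that the number of loops in Theorem \ref{thm:main} cannot be lowered.

\subsubsection{Theories with one gauge symmetry}
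Take fields $x_0,\dots,x_m$ of degree $0$, with antifields $\theta_0,\dots,\theta_m$ of degree $-1$. Add one ghost $\gamma$ of degree $1$, with an antifield of degree $-2$. This space has dimension $n|n$ with $n=m+2$. For a vector field $V=\sum V^i\partial_{x_i}$, we write $V^\sharp=\sum V^i\theta_i$ and $\dv V=\sum\partial_{x_i}V^i$.

Let $f$ be a function of the fields and $\xi$ a vector field with $\xi(f)=0$. Since $\gamma^2=0$,
\begin{equation}\label{eq:action}
S=f+\xi^\sharp\gamma
\end{equation}
is a classical master action of degree $0$. Every function of degree $0$ has the form $a+V^\sharp\gamma$, with $a$ and $V$ depending only on the fields, and
\[ D_S(a+V^\sharp\gamma)=\big(\dv(a\xi)+V(f)+\hbar\dv V\big)\,\gamma. \]
By Lemma \ref{lem:exp} and Remark \ref{rem:graded}, $S$ has an $\ell$-loop lift if and only if there are $a$ and $V$, formal in $x$ and $\hbar$, such that
\begin{equation}\label{eq:ghost}
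a|_{x=0}=1,\qquad \dv(a\xi)+V(f)+\hbar\dv V\equiv0\mod\hbar^\ell.
\end{equation}

\subsubsection{An anomaly at each loop order}
\begin{definition}\label{def:example}
For $m\ge1$, put $N=m+1$ and define monomials and vector fields
\begin{align*}
M_0&=(x_0x_1\cdots x_m)^2, & X_0&=\tfrac12\,x_0\partial_{x_0},\\
M_j&=x_j^{2N}, & X_j&=\tfrac1{2N}\,(x_j\partial_{x_j}-x_0\partial_{x_0}),\qquad 1\le j\le m.
\end{align*}
Let $S^{(m)}$ be the action \eqref{eq:action} with
\[ f=M_0+M_1+\dots+M_m,\qquad \xi=M_0^m\,X_0-x_0^{2N}M_2\cdots M_m\,X_1. \]
\end{definition}

The polynomial $f$ is homogeneous of degree $2N$. It is the homogenization of Malgrange's singularity with a maximal Jordan block of the monodromy \cite{Malgrange}. We have $X_i(M_j)=\delta_{ij}M_j$, so $X_j(f)=M_j$ and
\[ \xi(f)=M_0^N-x_0^{2N}M_1\cdots M_m=0. \]
For $k=(k_0,\dots,k_m)\in\mathbb Z_{\ge0}^{m+1}$, put $h_k=x_0^{2N}M_0^{k_0}\cdots M_m^{k_m}$. These monomials are distinct. A direct calculation gives, for $s\ge0$ and $j\ge1$,
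\begin{equation}\label{eq:divs}
\dv(M_0^sX_0)=(s+\tfrac12)M_0^s,\quad
\dv(h_kX_0)=(N+k_0+\tfrac12)h_k,\quad
\dv(h_kX_j)=(k_j-1)h_k.
\end{equation}
In particular,
\begin{equation}\label{eq:divxi}
\dv\xi=(m+\tfrac12)M_0^m+x_0^{2N}M_2\cdots M_m.
\end{equation}

We will detect the anomaly with a linear functional $\varphi$ on polynomials. It is given by
\[ \varphi(h_k)=(-1)^{k_0}\prod_{i=0}^{k_0-1}(N+i+\tfrac12)\qquad\text{if }k_1,\dots,k_m\le1, \]
and it vanishes on all other monomials. Note that $\varphi(1)=0$. Since $x_0^{2N}$ does not divide $M_0^m$, we also have $\varphi(\dv\xi)=1$.

\begin{lemma}\label{lem:phi}
If the coefficients of $V$ are polynomials of degree at most $2N(m-1)+1$, then
\[ \varphi\big(V(f)+\dv V\big)=0. \]
\end{lemma}
\begin{proof}
We can take $V=g\,\partial_{x_i}$ for a monomial $g$. If $x_i$ does not divide $g$, then $\dv V=0$ and each monomial of $V(f)$ has an odd exponent of $x_i$, so $\varphi$ vanishes on it.

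Otherwise, $V$ is a linear combination of the vector fields $hX_j$, $0\le j\le m$, where $h$ is a monomial of degree at most $2N(m-1)$. We have to show that
\[ \varphi(hM_j)+\varphi(\dv(hX_j))=0. \]
If $h$ is one of the $h_k$, this follows from \eqref{eq:divs} and the definition of $\varphi$. If it is not, the second term vanishes, because $\dv(hX_j)$ is a multiple of $h$. It remains to see that $hM_j$ is then not one of the $h_k$ either.

Suppose that $hM_j=h_k$. Comparing degrees, we get $k_0+\dots+k_m\le m-1$. Moreover $k_j=0$, by the assumption on $h$. If $j\ge1$, the exponent of $x_j$ in $h_k$ is $2k_0<2N$, so $M_j$ does not divide $h_k$. If $j=0$, at least one of $k_1,\dots,k_m$ is zero as well. The corresponding variable does not occur in $h_k$, so $M_0$ does not divide $h_k$. Both cases are impossible.
\end{proof}

\begin{theorem}\label{thm:sharp}
For every $m\ge1$, the polynomial action $S^{(m)}$, defined in dimension $(m+2)|(m+2)$, has its first anomaly at $m$ loops.
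\end{theorem}
\begin{proof}
For polynomials in $x$ and $\hbar$, write $g\sim g'$ if $g-g'=V(f)+\hbar\dv V$ for some $V$ polynomial in $x$ and $\hbar$. By \eqref{eq:divs},
\[ M_0^{s+1}\sim-(s+\tfrac12)\hbar M_0^s,\qquad h_kM_j\sim\hbar\,h_k\quad\text{if }j\ge1\text{ and }k_j=0. \]
Applying these relations to \eqref{eq:divxi}, we get
\begin{equation}\label{eq:reduce}
\dv\xi\sim\hbar^{m-1}\big(x_0^{2N}+\lambda\hbar\big)
\end{equation}
for a rational number $\lambda$. Thus \eqref{eq:ghost} has a solution for $\ell=m-1$, with $a=1$.

Suppose that \eqref{eq:ghost} has a solution for $\ell=m$. For $0\le j\le m-1$, let $V_j$ be the part of the coefficient of $\hbar^j$ in $V$ whose components are homogeneous of degree $2N(m-1-j)+1$. The components of $\xi$ have degree $2Nm+1$, so $\dv(a\xi)$ equals $\dv\xi$ up to terms of degree greater than $2Nm$ in $x$. The terms of \eqref{eq:ghost} of order $\hbar^j$ and of degree $2N(m-j)$ therefore give
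\[ \dv\xi+V_0(f)=0,\qquad V_j(f)+\dv V_{j-1}=0\quad(1\le j\le m-1). \]
Lemma \ref{lem:phi} applies to each $V_j$, and we obtain
\[ 1=\varphi(\dv\xi)=\varphi(\dv V_0)=\varphi(\dv V_1)=\dots=\varphi(\dv V_{m-1}). \]
But $V_{m-1}$ is linear, so its divergence is constant and $\varphi(\dv V_{m-1})=0$. This is a contradiction.
\end{proof}

\begin{example}
For $m=2$, we have $f=x_0^2x_1^2x_2^2+x_1^6+x_2^6$ and
\[ \xi=\tfrac12\,x_0^5x_1^4x_2^4\,\partial_{x_0}-\tfrac16\,x_0^6x_2^6\,(x_1\partial_{x_1}-x_0\partial_{x_0}). \]
The one-loop equation is solved by $S_1=-(\frac52M_0X_0+x_0^6X_2)^\sharp\gamma$. The two-loop anomaly is $(x_0^6-\frac{15}4M_0)\gamma$. It cannot be removed by any choice of $S_2$, nor by changing $S_1$.
\end{example}

Recall that an odd cyclic $L_\infty$ algebra is a classical master action $S\in\fn^2$, and that it is unimodular if and only if it has a $1$-loop lift \cite[Section~6]{BL}. Theorems \ref{thm:main} and \ref{thm:sharp} thus give the following statement.

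\begin{corollary}
Every unimodular odd cyclic $L_\infty$ algebra of dimension $n|n$ lifts to a quantum $L_\infty$ algebra if and only if $n\le3$.
\end{corollary}

\begin{remark}
The exponent in Corollary \ref{cor:torsion} is optimal too. Take $S=f$ from Definition \ref{def:example}, without the ghost, so that $n=m+1$. Since $\hbar\dv\xi=D_f\,\xi^\sharp$, the relation \eqref{eq:reduce} shows that $\hbar^m$ annihilates the class of $x_0^{2N}+\lambda\hbar$. By the proof of Theorem \ref{thm:sharp}, $\hbar^{m-1}$ does not.
\end{remark}

\begin{remark}
It is important that the space of fields is fixed. Suppose that $u$ comes from a $1$-loop lift, so that $D_Su=\hbar v$ and $D_Sv=0$. Add an even coordinate $t$ and its odd partner $\zeta$, on which $S$ does not depend. Then $u-t\zeta v$ is annihilated by $D_S+\hbar\,\partial_t\partial_\zeta$, and it gives a quantum lift on the larger space. Thus one additional field cancels all anomalies beyond one loop, much as in the Green-Schwarz mechanism, but it changes the quasi-isomorphism type of the $L_\infty$ algebra.
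\end{remark}

\end{document}
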